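\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\vare}{\varepsilon}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{On the temporal decay for the Hall-magnetohydrodynamic equations at vanishing resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove temporal decay estimates for the Hall-magnetohydrodynamic equations in $\R^3$ whose constants do not depend on the resistivity. They hold for axisymmetric solutions with a toroidal magnetic field. We deduce anomalous dissipation from fixed smooth data without any force, also when the viscosity and the resistivity vanish together. At fixed viscosity these conclusions become false if the Hall term is removed.
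\end{abstract}

\section{Introduction}

This paper concerns the incompressible Hall-MHD system in $\R^3$,
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=(\nabla\times B)\times B+\nu\Delta u,\label{u}\\
&\partial_t B-\nabla\times(u\times B)+\nabla\times((\nabla\times B)\times B)=\mu\Delta B,\label{B}\\
&\nabla\cdot u=\nabla\cdot B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).\label{ic}
\end{align}
The unknowns are the velocity $u$, the magnetic field $B$ and the pressure $p$. The viscosity $\nu$ and the resistivity $\mu$ are positive. The last term on the left of (\ref{B}) is the Hall term. Smooth solutions satisfy
\begin{equation}\label{energy}
E(t)+2\nu\int_0^t\|\nabla u\|_{L^2}^2\,ds+\D(t)=E(0),
\end{equation}
where $E=\|u\|_{L^2}^2+\|B\|_{L^2}^2$ is the energy and
$$\D(t)=2\mu\int_0^t\|\nabla B\|_{L^2}^2\,ds$$
is the Ohmic dissipation. In the plasmas of interest $\mu$ is very small. The Hall term is believed to allow magnetic flux and energy to be destroyed nevertheless, at a rate that is insensitive to $\mu$. This is known as fast reconnection, see \cite{birn,vco}.

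Global weak solutions and global small solutions were constructed in \cite{adfl,cdl}. Chae and Schonbek \cite{cs} used the Fourier splitting method \cite{sch} to prove
\begin{equation}\label{CS}
E(t)\le C(1+t)^{-\frac32}
\end{equation}
for weak solutions with data in $L^1\cap L^2$. Their stated aim was to account for the decay seen in the simulations \cite{chb,mh}. Recent refinements are due to Jung and Shin \cite{js}. These estimates draw the decay of $B$ from the term $\mu\Delta B$ and treat the Hall term as an error, so they degenerate as $\mu\to0$. For the usual MHD system at $\mu=0$ we refer to \cite{as}.

In this paper we show that the Hall term itself produces decay, uniformly in $\mu$. Let $(r,\theta,z)$ be cylindrical coordinates. We call a datum \emph{toroidal} if $u_0\in L^2(\R^3)$ is divergence free and
$$\nabla\times u_0=r\zeta_0\,e_\theta,\qquad B_0=r\Pi_0\,e_\theta,$$
with axisymmetric $\zeta_0,\Pi_0\in C_c^\infty(\R^3)$. Such a datum generates a global smooth solution with $\nabla\times u=r\zeta e_\theta$ and $B=r\Pi e_\theta$ (Theorem 2.1 below). We put
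$$Y(t)=\int_{\R^3}\frac{|B|^2}{r^2}\,dx,\qquad \Phi(t)=\int_{\R^3}\frac{|B|}{r}\,dx .$$
Thus $\Phi/2\pi$ is the unsigned magnetic flux through a meridional half plane. A toroidal datum is a \emph{mirror datum} if $\zeta_0$ and $\Pi_0$ are odd in $z$ and $\Pi_0\ge0$ for $z>0$. It consists of two opposite flux rings facing each other.

In this class $\Pi$ obeys an equation of Burgers type, a fact familiar to physicists \cite{kmc,vco}. The closest rigorous work is that of Chae and Weng \cite{cw}, who used this fact to show that smooth solutions can break down when $\mu=0$. Dumas and Sueur \cite{ds} studied the possible energy defect of weak solutions. To our knowledge it had not been proved that $\D$ can stay positive as $\mu\to0$, nor that any decay estimate holds uniformly in $\mu$ for such data.

Our main results follow. The first one applies to every toroidal datum, whatever its size.

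\begin{thm}
Fix $\nu>0$ and a toroidal datum with $B_0\neq0$. There are $C$ and $T$, independent of $\mu$, such that
\begin{equation}\label{th1}
Y(t)\le C(1+t)^{-\frac12}\qquad\text{for all }t\ge0,\ \mu>0,
\end{equation}
and
\begin{equation}\label{anom}
\liminf_{\mu\to0}\D(T)>0 .
\end{equation}
\end{thm}

\noindent{\em Remark 1.1 } In particular $\int_{r\le R}|B|^2dx\le CR^2(1+t)^{-1/2}$. The exponent is that of the $N$-waves of the inviscid Burgers equation.

\medskip
\noindent In the next theorem the viscosity vanishes as well. The data describe a head-on collision of two magnetized vortex rings, again of any size.

\begin{thm}
Let $\nu=\mu$, and take a mirror datum with $B_0\ne0$ and $\Pi_0\le-\zeta_0$ for $z>0$. Put $Z_0=\int|z\zeta_0|\,dx$. For all $t>0$ and $\mu>0$,
\begin{equation}\label{th2}
Y(t)\le\frac{Z_0}{t},\qquad \Phi(t)\le\frac{C}{\log(e+t)},
\end{equation}
with $C$ independent of $\mu$. Moreover (\ref{anom}) holds with $T=2Z_0/Y(0)$.
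\end{thm}

\noindent{\em Remark 1.2 } Hence the whole flux is annihilated, on a time scale that does not depend on the Reynolds numbers. Property (\ref{anom}) with $\nu=\mu\to0$ is the zeroth law of turbulence for (\ref{u})--(\ref{ic}). The Navier--Stokes constructions in \cite{bd,jy} use an external force or data that change with the viscosity. Here there is no force, and the datum is smooth and fixed.

\medskip
\noindent For fields concentrated at a small scale the anomaly consumes almost all of the energy, whatever the viscosity.

\begin{thm}
Let $(0,B_0)$ be a toroidal datum with $B_0\neq 0$, and let $\delta>0$. There are $\lambda,T,\mu_0>0$ such that the solution with datum $(0,B_0(\lambda\,\cdot))$ satisfies
$$\D(T)\ge(1-\delta)E(0)\qquad\text{for all }\nu>0,\ 0<\mu\le\mu_0 .$$
\end{thm}

\noindent The last theorem is (\ref{CS}) with a constant that does not depend on the resistivity.

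\begin{thm}
Fix $\nu>0$ and a mirror datum $(u_0,B_0)$. There is $\vare_0>0$ with the following property. If $0<\vare\le\vare_0$, the solution with datum $(u_0,\vare B_0)$ satisfies
\begin{equation}\label{th4}
\|u(t)\|_{L^2}^2+\|B(t)\|_{L^2}^2\le C(1+t)^{-\frac32}\qquad\text{for all }t\ge0,\ \mu>0,
\end{equation}
and $\Phi(t)\le C(1+t)^{-3/4}$ for $t\le1/\mu$. Both $\vare_0$ and $C$ are independent of $\mu$.
\end{thm}

\noindent The Hall term is indispensable for Theorems 1.1 and 1.4.

\begin{pro}
Remove the Hall term from (\ref{B}). Fix $\nu>0$ and a toroidal datum with $B_0\ne0$. For each $\mu$ let $(u,B)$ be a Leray--Hopf solution. Then, for every $t>0$,
$$\lim_{\mu\to0}\D(t)=0,\qquad\liminf_{\mu\to0}Y(t)\ge Y(0),\qquad\liminf_{\mu\to0}\Phi(t)\ge\Phi(0),$$
and (\ref{th4}) cannot hold with $C$ independent of $\mu$.
\end{pro}

\noindent{\em Remark 1.3 } Our results are confined to toroidal data. They say nothing about global regularity for general data, or about stability under perturbations that leave the class. Uniform decay of the full energy is proved only in the setting of Theorem 1.4. For large magnetic fields we obtain it for $Y$, and hence for the magnetic energy in bounded regions.

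\section{Proof of the main theorems}

We start from the following result of Fan, Huang and Nakamura \cite{fhn}.

\begin{thm}
Let $\nu,\mu>0$. Let $u_0,B_0\in H^2(\R^3)$ be axisymmetric and divergence free, with $u_0^\theta=B_0^r=B_0^z=0$ and $B_0^\theta/r\in L^\infty$. Then (\ref{u})--(\ref{ic}) has a unique global strong solution, and it has the same structure.
\end{thm}

For $B=r\Pi e_\theta$ we have
$$(\nabla\times B)\times B=F-\tfrac12\nabla|B|^2,\qquad F=-r\Pi^2e_r,\qquad\nabla\times F=-r\,\partial_z(\Pi^2)\,e_\theta .$$
Therefore the system reads
\begin{align}
\partial_t\Pi+u\cdot\nabla\Pi-\partial_z(\Pi^2)&=\mu L\Pi,\label{Pi}\\
\partial_t\zeta+u\cdot\nabla\zeta+\partial_z(\Pi^2)&=\nu L\zeta,\label{zeta}
\end{align}
where $L=\Delta+\frac2r\partial_r$. This operator is the Laplacian of $\R^5$ acting on functions of $(r,z)$, so the usual maximum principle applies. By standard parabolic theory, solutions with toroidal data are smooth, and $\Pi,\zeta$ decay rapidly in $x$ together with their derivatives, locally uniformly in time. This justifies the integrations by parts below. The system is invariant under
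\begin{equation}\label{refl}
(\Pi,\zeta,u^r,u^z)(r,z)\mapsto(-\Pi,-\zeta,u^r,-u^z)(r,-z).
\end{equation}
Hence for a mirror datum $\Pi$, $\zeta$ and $u^z$ remain odd in $z$, and $\Pi\ge0$ for $z>0$.

Integrals are taken over $\R^3$ unless we say otherwise. We write $Y_0=Y(0)$, $\Phi_0=\Phi(0)$ and $L^*=\Delta-\frac2r\partial_r$. Note that $L^*[f(r^2)]=4r^2f''(r^2)$, and that
\begin{equation}\label{gradB}
\|\nabla B\|_{L^2}^2=\int r^2|\nabla\Pi|^2dx,\qquad \|u^r/r\|_{L^2}\le\|\nabla u\|_{L^2}.
\end{equation}
Lemmas 2.1--2.4 use only (\ref{Pi}). In them $u$ may be any smooth, bounded, axisymmetric and divergence free field.

\begin{lem}
Let $w(r,z,t)\ge0$ be smooth with polynomial growth. Let $S\ge0$ be convex with $S(0)=0$, and put $Q(\Pi)=\int_0^\Pi2sS'(s)\,ds$. Then
\begin{equation}\label{ent}
\frac d{dt}\int wS(\Pi)\,dx\le\int(\partial_tw+u\cdot\nabla w+\mu L^*w)S(\Pi)\,dx-\int Q(\Pi)\,\partial_zw\,dx .
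\end{equation}
If $w=w(r)$ and $w(0)=0$, then
\begin{equation}\label{quad}
\frac d{dt}\int w\Pi^2dx+2\mu\int w|\nabla\Pi|^2dx=\int(u^rw'+\mu L^*w)\Pi^2dx .
\end{equation}
All the norms $\|\Pi(t)\|_{L^p}$, $1\le p\le\infty$, are nonincreasing, and
\begin{equation}\label{nash}
\|\Pi(t)\|_{L^\infty}\le C\,\Phi(s)\,(\mu(t-s))^{-\frac32},\qquad 0\le s<t .
\end{equation}
\end{lem}
{\bf Proof } For smooth $S$, equation (\ref{Pi}) gives
$$\partial_tS(\Pi)+u\cdot\nabla S(\Pi)-\partial_zQ(\Pi)=\mu LS(\Pi)-\mu S''(\Pi)|\nabla\Pi|^2 .$$
We multiply by $w$ and use
\begin{equation}\label{adj}
\int w\,Lq\,dx=\int q\,L^*w\,dx-4\pi\int_{\R}(wq)(0,z)\,dz .
\end{equation}
This yields (\ref{ent}) and (\ref{quad}). General $S$ are obtained by approximation, and $w=1$ gives the monotonicity of the norms.

For (\ref{nash}) we follow Nash \cite{nash}. The function $v=|\Pi|^p$, $p\geq1$, satisfies $\frac d{dt}\|v\|_{L^2}^2\le-2\mu\|\nabla v\|_{L^2}^2$, and $\|v\|_{L^1}$ does not increase. The inequality $\|v\|_{L^2}^{10/3}\le C\|v\|_{L^1}^{4/3}\|\nabla v\|_{L^2}^2$ then gives
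$$\|\Pi(s+\tau)\|_{L^{2p}}\le\big(C/(\mu\tau)\big)^{\frac3{4p}}\|\Pi(s)\|_{L^p}.$$
Iterating with $p=2^k$ and $\tau=2^{-k-1}(t-s)$, $k\ge0$, we obtain (\ref{nash}). $\square$

\bigskip
The next lemma takes the place of Fourier splitting. It extracts the decay from the Hall term, and it needs only an integral bound on the drift. The proof uses the kinetic formulation of Lions, Perthame and Tadmor \cite{lpt}.

\begin{lem}
Let $G(t)=\int_0^tY\,ds$, and suppose that
\begin{equation}\label{drift}
\int_0^t\!\!\int|u||\Pi|\,dx\,ds\le C_0\big(1+t^{\frac13}G(t)^{\frac16}\big)\qquad\text{for }0\le t\le T .
\end{equation}
Then $Y(t)\le C(1+t)^{-1/2}$ on $[0,T]$, where $C$ depends only on $C_0$ and $\Pi_0$.
\end{lem}
{\bf Proof } Let $\psi(s,z,t)\ge0$ be smooth and nondecreasing in $s\ge0$. We apply (\ref{ent}) with $S=\Pi_+$ and $w=\psi(0,\cdot)$. We also apply it with $S=(\Pi-s)_+$ and $w=\partial_s\psi(s,\cdot)$, and integrate over $s>0$. For any $C^1$ function $b$,
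\begin{align*}
b(0)\Pi_++\int_0^{\Pi_+}b'(s)(\Pi-s)\,ds&=\int_0^{\Pi_+}b(s)\,ds,\\
b(0)\Pi_+^2+\int_0^{\Pi_+}b'(s)(\Pi^2-s^2)\,ds&=\int_0^{\Pi_+}2s\,b(s)\,ds .
\end{align*}
Adding the two inequalities, we therefore find
\begin{equation}\label{kin}
\frac d{dt}\iint_0^{\Pi_+}\psi\,ds\,dx\le\iint_0^{\Pi_+}\big(\partial_t\psi+(u^z-2s)\partial_z\psi+\mu\partial_z^2\psi\big)\,ds\,dx .
\end{equation}

Fix $t\in(0,T]$ and let $\varphi(y)=\frac12\big(y+\sqrt{y^2+\mu t}\,\big)$. Then
$$y_+\le\varphi\le y_++\tfrac12\sqrt{\mu t},\qquad0\le\varphi'\le1,\qquad\varphi''\le\frac1{2\sqrt{\mu t}} .$$
We integrate (\ref{kin}) over the times $\tau\in[0,t]$, first with $\psi=\varphi(2\tau s+z)$ and then with $\psi=\varphi(-z)$. The first choice satisfies $\partial_\tau\psi-2s\partial_z\psi=0$. Put
$$A=\int|z\Pi_0|\,dx+\sqrt{\mu t}\,\Phi_0+\int_0^t\!\!\int|u||\Pi|\,dx\,d\tau,$$
$Y_+=\|\Pi_+\|_{L^2}^2$ and $G_+=\int_0^tY_+\,d\tau$. The two choices give, at time $t$,
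\begin{equation}\label{two}
\iint_0^{\Pi_+}(2ts+z)_+\,ds\,dx\le A,\qquad\int(-z)_+\,\Pi_+\,dx\le A+G_+ .
\end{equation}
Let $k=(-z)_+/(2t)$. Since $(2ts+z)_+\ge2t(s-k)_+$, the first inequality implies $t\|(\Pi_+-k)_+\|_{L^2}^2\le A$. Hence
$$Y_+\le\int k\,\Pi_+\,dx+\int\Pi_+(\Pi_+-k)_+\,dx\le\frac{A+G_+}{2t}+\Big(\frac{Y_+A}{t}\Big)^{\frac12}.$$
By (\ref{refl}) the same holds for the negative part of $\Pi$. We add the two bounds and use $tY\le G$, which holds because $Y$ is nonincreasing. This gives
\begin{equation}\label{ode}
tG'\le\tfrac12G+A+(2GA)^{\frac12}.
\end{equation}

The factor $\frac12$ in (\ref{ode}) determines the rate. Put $g=1+t^{-1/2}G$, and consider the range $1\le t\le\min\{T,\mu^{-3/2}\}$, which is empty unless $\mu\le1$. By (\ref{drift}),
$$A\le Ct^{\frac12}g\,\big(t^{-\frac1{12}}+\mu^{\frac12}\big).$$
Then (\ref{ode}) yields $tg'\le Cg\,(t^{-1/24}+\mu^{1/4})$. Since $g(1)\le1+Y_0$,
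$$\log g(t)\le C+C\mu^{\frac14}\log(\mu^{-\frac32})\le C .$$
Thus $Y\le G/t\le Ct^{-1/2}$ in this range. For $t\ge\mu^{-3/2}$, (\ref{nash}) gives $Y\le C\Phi_0^2(\mu t)^{-3/2}\le Ct^{-1/2}$. For $t\le1$ we have $Y\le Y_0$. $\square$

\bigskip
A loss of $Y$ might take place very near the axis, where it costs little energy. The following lemma rules this out.

\begin{lem}
Suppose that $B_0\neq0$, $Y(T)\le\frac12Y_0$ and $\int_0^T\|u^r/r\|_{L^2}^2dt\le K$. Then
$$\D(T)\ge c-\mu TY_0,$$
where $c>0$ depends only on $\Pi_0$, $T$ and $K$.
\end{lem}
{\bf Proof } For $\Lambda\ge1$ let
$$w(r)=\frac1\Lambda\log\frac{1+e^\Lambda r^2}{1+r^2}.$$
Direct computation shows that
$$0\le w\le\min\Big\{1,\frac{e^\Lambda}{\Lambda}r^2\Big\},\qquad0\le rw'\le\frac2\Lambda,\qquad L^*w\ge-\frac{e^\Lambda}\Lambda .$$
Also $w(r)\to1$ as $\Lambda\to\infty$, for each $r>0$. We integrate (\ref{quad}) in time, using (\ref{gradB}) and $\|\Pi^2\|_{L^2}\le\|\Pi_0\|_{L^\infty}Y_0^{1/2}$. The result is
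$$\frac{e^\Lambda}\Lambda\D(T)\ge\int w\Pi_0^2\,dx-\frac2\Lambda(TKY_0)^{\frac12}\|\Pi_0\|_{L^\infty}-Y(T)-\frac{e^\Lambda}\Lambda\,\mu TY_0 .$$
Choose $\Lambda$ so large that the first two terms on the right add up to at least $\frac34Y_0$. The lemma follows with $c=\frac14\Lambda e^{-\Lambda}Y_0$. $\square$

\bigskip
\noindent{\bf Proof of Theorem 1.1 } By the Sobolev and H\"older inequalities,
$$\int|u||\Pi|\,dx\le\|u\|_{L^6}\|\Pi\|_{L^{6/5}}\le C\|\nabla u\|_{L^2}\,\Phi_0^{\frac23}\,Y^{\frac16}.$$
By (\ref{energy}) we have $\int_0^\infty\|\nabla u\|_{L^2}^2dt\le E(0)/(2\nu)$. Also $\int_0^tY^{1/3}ds\le t^{2/3}G^{1/3}$. So (\ref{drift}) holds for all $t$, with $C_0$ independent of $\mu$, and Lemma 2.2 gives (\ref{th1}).

Next choose $T$, independently of $\mu$, such that the right side of (\ref{th1}) at time $T$ is at most $\frac12Y_0$. By (\ref{gradB}), Lemma 2.3 applies with $K=E(0)/(2\nu)$. This proves (\ref{anom}). $\square$

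\bigskip
When the viscosity vanishes, (\ref{energy}) no longer controls $\nabla u$. We replace it by a monotone quantity. For the Euler equations the monotonicity of the vertical moment of the vorticity was used by Choi and Jeong \cite{cj}. The point here is that the magnetic contribution has the same sign.

\bigskip
\noindent{\bf Proof of Theorem 1.2 } Since $\nu=\mu$, adding (\ref{Pi}) and (\ref{zeta}) gives the well known equation
$$(\partial_t+u\cdot\nabla-\mu L)(\Pi+\zeta)=0 .$$
The function $\Pi+\zeta$ vanishes on $z=0$. By the maximum principle,
\begin{equation}\label{sign}
0\le\Pi\le-\zeta\qquad\text{for }z>0,\ t\ge0 .
\end{equation}
We multiply (\ref{zeta}) by $-z$ and integrate over $z>0$. There are no boundary terms on $z=0$, and the axis term in (\ref{adj}) is nonpositive by (\ref{sign}). Hence
$$\frac d{dt}\int_{z>0}z|\zeta|\,dx\le-\int_{z>0}u^z\zeta\,dx-\int_{z>0}\Pi^2dx .$$
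From $r\zeta=\partial_zu^r-\partial_ru^z$ and $\partial_zu^z=-\partial_ru^r-u^r/r$ we get
$$r\zeta u^z=\partial_z(u^ru^z)+\tfrac12\partial_r\big((u^r)^2-(u^z)^2\big)+\frac{(u^r)^2}{r}.$$
Since $u^z=0$ on $z=0$ and $u^r=0$ on $r=0$, it follows that
$$\int_{z>0}u^z\zeta\,dx=\pi\int_0^\infty u^z(0,z)^2dz+\int_{z>0}\frac{(u^r)^2}{r^2}\,dx .$$
Using the symmetry in $z$, we conclude that
\begin{equation}\label{mono}
\int|z\zeta(t)|\,dx+\int_0^t\big(Y+\|u^r/r\|_{L^2}^2\big)\,ds\le Z_0 .
\end{equation}
As $Y$ is nonincreasing, $Y(t)\le Z_0/t$. Lemma 2.3 with $T=2Z_0/Y_0$ and $K=Z_0$ now gives (\ref{anom}).

To bound the flux we use (\ref{ent}) with $S=|\Pi|$ and $w=\frac12\log(1+r^2)$. Here $L^*w\le0$ and $0\le rw'\le1$, so
$$\frac d{dt}\int w|\Pi|\,dx\le\int\frac{|u^r|}{r}|\Pi|\,dx\le\tfrac12\big(Y+\|u^r/r\|_{L^2}^2\big).$$
By (\ref{mono}), $\int w|\Pi|\,dx\le C$ for all times. By (\ref{sign}) and (\ref{mono}), $\int|z\Pi|\,dx\le Z_0$. For $t\ge2$ we split $\R^3$ into the cylinder $\{r\le t^{1/8},\,|z|\le t^{1/4}\}$ and its complement. This gives
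$$\Phi(t)\le\big(2\pi t^{\frac12}Y(t)\big)^{\frac12}+Z_0t^{-\frac14}+\frac{C}{\log t}\le\frac C{\log t}.$$
For $t\le2$ we use $\Phi\le\Phi_0$. $\square$

\bigskip
\noindent{\bf Proof of Theorem 1.3 } Let $(u,B)$ be the solution with datum $(0,B_0(\lambda\,\cdot))$. Put
$$\tilde u(x,t)=\lambda^{-1}u(x/\lambda,t/\lambda^2),\qquad\tilde B(x,t)=B(x/\lambda,t/\lambda^2)=r\tilde\Pi e_\theta .$$
Then $\tilde\Pi$ solves (\ref{Pi}) with drift $\tilde u$, the same $\mu$, and datum $\Pi_0$. By (\ref{energy}), for every $\nu>0$,
\begin{equation}\label{small}
\|\tilde u(t)\|_{L^2}\le\lambda^{-1}\|B_0\|_{L^2},\qquad\|\tilde B(t)\|_{L^2}\le\|B_0\|_{L^2}.
\end{equation}
In the rest of this proof, constants depend only on $B_0$. Let $1\le T_1\le\lambda$. By (\ref{small}), hypothesis (\ref{drift}) holds on $[0,T_1]$ with $C_0=\|B_0\|_{L^2}\|\Pi_0\|_{L^2}$. Hence $\|\tilde\Pi(T_1)\|_{L^2}^2\le CT_1^{-1/2}$.

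Let $\Pi_0$ be supported in $r\le R$. We use (\ref{quad}) with smooth approximations of $w=(r-R)_+^2$, for which $0\le w'\le2r$ and $L^*w\le2$. Since
$$\int r|\tilde u|\tilde\Pi^2dx\le\|\tilde u\|_{L^2}\|\tilde B\|_{L^2}\|\Pi_0\|_{L^\infty}\le C\lambda^{-1},$$
we get $\int w\tilde\Pi(T_1)^2dx\le CT_1(\lambda^{-1}+\mu)$. As $r^2\le2R^2+2w$,
$$\|\tilde B(T_1)\|_{L^2}^2\le CT_1^{-\frac12}+CT_1(\lambda^{-1}+\mu).$$
Finally, (\ref{quad}) with $w=r^2$ gives
$$2\mu\int_0^{T_1}\|\nabla\tilde B\|_{L^2}^2dt\ge\|B_0\|_{L^2}^2-CT_1^{-\frac12}-CT_1(\lambda^{-1}+\mu).$$
The left side equals $\lambda^3\D(T_1/\lambda^2)$, and $\|B_0\|_{L^2}^2=\lambda^3E(0)$. We choose first $T_1$ large, then $\lambda$ large and $\mu_0$ small, and we take $T=T_1/\lambda^2$. $\square$

\bigskip
For Theorem 1.4 we need two more lemmas. The first one treats the magnetic field, given a bound on the displacement of the fluid.

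\begin{lem}
Let $\Pi$ solve (\ref{Pi}) with datum $\vare\Pi_0$. Suppose that $\Pi$ is odd in $z$, that $\Pi\ge0$ for $z>0$, and that $\int_0^T\|u\|_{L^\infty}dt\le D$. Then on $[0,T]$
\begin{equation}\label{mag}
\|B\|_{L^2}^2+\|\Pi\|_{L^2}^2+\|\Pi\|_{L^\infty}^2\le C_D\,\vare^2(1+\vare t)^{-\frac32}.
\end{equation}
If in addition $t\le1/\mu$, then $\Phi(t)\le C_D\,\vare(1+\vare t)^{-3/4}$. The constant depends only on $D$ and $\Pi_0$.
\end{lem}
{\bf Proof } The function $\vare^{-1}\Pi(x,t/\vare)$ solves (\ref{Pi}) with resistivity $\mu/\vare$ and drift $\vare^{-1}u(x,t/\vare)$, and $D$ is unchanged. We may therefore assume that $\vare=1$. Let $d(t)=\int_0^t\|u\|_{L^\infty}ds$, and let the support of $\Pi_0$ lie in the open ball $|x|<\ell$.

We use two barriers. The first is
$$P=\frac\varphi t,\qquad\varphi=\frac{y+\sigma}2,\qquad y=\ell+d(t)-z,\qquad\sigma=\sqrt{y^2+8\mu t}.$$
Regard $P$ as a function of $(y,t)$. We have
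$$\varphi_y=\frac\varphi\sigma,\qquad\varphi_{yy}=\frac{4\mu t}{\sigma^3},\qquad t\varphi_t=\frac{2\mu t}\sigma,\qquad\varphi(\sigma-\varphi)=2\mu t .$$
The last identity implies $\varphi\ge2\mu t/\sigma$. Hence
$$t^2\big(P_t+2PP_y-\mu P_{yy}\big)=\frac{\varphi^2}\sigma-\frac{4\mu^2t^2}{\sigma^3}\ge0 .$$
Since $P_y\ge0$ and $d'\ge|u^z|$, the function $P$ is a supersolution of (\ref{Pi}). So $v=\Pi-P$ satisfies
$$\partial_tv+u\cdot\nabla v-2\Pi\,\partial_zv-\mu Lv\le2v\,\partial_zP,$$
where $\partial_zP\le0$. As $t\to0$, $P\to\infty$ uniformly on the support of $\Pi_0$, while $P\ge0$ everywhere. Thus $\sup v_+\to0$ as $t\to0$, and the maximum principle gives $\Pi\le P$. For $z\ge0$ this means
$$\Pi\le\frac{\ell+D+\sqrt{2\mu t}}{t}.$$

The second barrier is $M\exp\big(d(t)+\mu t-\sqrt{1+|x|^2}\,\big)$, with $M$ so large that it dominates $\Pi_0$. In $z>0$ it is nonincreasing in $z$ and $\Pi\geq0$, so there it is a supersolution for the operator $\partial_t+u\cdot\nabla-2\Pi\partial_z-\mu L$. Since $\Pi=0$ on $z=0$, it dominates $\Pi$ in $z>0$.

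For $t\le1/\mu$ the two barriers and $\|\Pi\|_{L^\infty}\le\|\Pi_0\|_{L^\infty}$ give
\begin{equation}\label{early}
|\Pi|\le C\min\big\{(1+t)^{-1},e^{-|x|}\big\}\le C(1+t)^{-\frac34}e^{-|x|/4}.
\end{equation}
This proves both assertions for such $t$.

Now let $t\ge1/\mu$, and put $t_1=1/(2\mu)$ and $N=\int r^2|\Pi|\,dx$. Since $L^*r^2=0$, (\ref{ent}) gives $N'\le2\|u\|_{L^\infty}(N\Phi)^{1/2}$. Using (\ref{early}) at time $t_1$, and then (\ref{nash}), we get
$$\Phi(t)+N(t)\le C(1+t_1)^{-\frac34},\qquad\|\Pi(t)\|_{L^\infty}\le C(1+t_1)^{-\frac34}(t/t_1)^{-\frac32}.$$
We have $\|B\|_{L^2}^2+\|\Pi\|_{L^2}^2\le(N+\Phi)\|\Pi\|_{L^\infty}$ and $(1+t_1)\,t/t_1\ge1+t$. So (\ref{mag}) follows. $\square$

\bigskip
The second lemma is a version of Tartar's $L^1_tL^\infty_x$ estimate, see \cite{fgt}.

\begin{lem}
Let $u$ be a strong divergence free solution of $\partial_tu+u\cdot\nabla u+\nabla q=F+\nu\Delta u$. Then
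$$\int_0^T\|u\|_{L^\infty}dt\le\frac C\nu\Big(\int\frac{|\hat u_0|}{|\xi|^2}\,d\xi+\int_0^T\big(\|\nabla u\|_{L^2}^2+\|F\|_{L^1}+\|F\|_{L^2}\big)\,dt\Big).$$
\end{lem}
{\bf Proof } Duhamel's formula gives
$$\int_0^T|\hat u(\xi,t)|\,dt\le\frac1{\nu|\xi|^2}\Big(|\hat u_0|+\int_0^T\big(|\hat F|+C|\xi|\,|\hat u|*|\hat u|\big)\,dt\Big).$$
We integrate in $\xi$. Splitting at $|\xi|=1$ shows that $\int|\xi|^{-2}|\hat F|\,d\xi\le C(\|F\|_{L^1}+\|F\|_{L^2})$. Moreover
$$\int|\xi+\eta|^{-1}|\eta|^{-\frac52}\,d\eta=C|\xi|^{-\frac12}.$$
By Schur's test with the function $|\xi|^{-3/2}$, the kernel $|\xi|^{-1}|\xi+\eta|^{-1}|\eta|^{-1}$ therefore defines a bounded operator on $L^2$. Hence $\int|\xi|^{-1}\,|\hat u|*|\hat u|\,d\xi\le C\|\nabla u\|_{L^2}^2$. $\square$

\bigskip
\noindent{\bf Proof of Theorem 1.4 } Let $\vare\le1$. The field $\nabla\times u_0$ is smooth, compactly supported and has zero mean. So $\hat u_0$ is bounded and decays rapidly. By (\ref{energy}) and Lemma 2.5,
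\begin{equation}\label{boot}
\int_0^T\|u\|_{L^\infty}dt\le D_0+\frac C\nu\int_0^T\big(\|F\|_{L^1}+\|F\|_{L^2}\big)\,dt,
\end{equation}
where $F=-r\Pi^2e_r$, and $D_0$ is independent of $\mu$, $\vare$ and $T$. Put $D=D_0+1$, and suppose that the left side of (\ref{boot}) is at most $D$. Since $|F|=|B||\Pi|$, Lemma 2.4 gives
\begin{equation}\label{F}
\|F\|_{L^1}+\|F\|_{L^2}\le2C_D\,\vare^2(1+\vare t)^{-\frac32}\qquad\text{on }[0,T].
\end{equation}
The right side of (\ref{boot}) is then at most $D_0+4CC_D\vare/\nu$. This is less than $D$ when $\vare\le\vare_0$, for a suitable $\vare_0$ independent of $\mu$. By continuity, the conclusions of Lemma 2.4 and the bound (\ref{F}) hold for all times. This proves the assertions on $B$ and $\Phi$.

For the velocity we use Fourier splitting \cite{sch}. From now on the constants may depend on $\vare$. By (\ref{F}),
$$\frac d{dt}\|u\|_{L^2}^2+\nu\|\nabla u\|_{L^2}^2\le C\|F\|_{L^{6/5}}^2\le C(1+t)^{-3},$$
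and Duhamel's formula gives
$$|\hat u(\xi,t)|\le C+C|\xi|\,I(t),\qquad I(t)=\int_0^t\|u\|_{L^2}^2\,ds .$$
With $\Sigma=\{\xi:\nu|\xi|^2\le3/(1+t)\}$ we obtain
\begin{align*}
\frac d{dt}\big[(1+t)^3\|u\|_{L^2}^2\big]&\le3(1+t)^2\int_\Sigma|\hat u|^2d\xi+C\\
&\le C(1+t)^{\frac12}+C(1+t)^{-\frac12}I(t)^2 .
\end{align*}
The trivial bound $I\le Ct$ yields $\|u\|_{L^2}^2\le C(1+t)^{-1/2}$. Then $I\le Ct^{1/2}$, and a second integration yields $\|u\|_{L^2}^2\le C(1+t)^{-3/2}$. $\square$

\bigskip
\noindent{\bf Proof of Proposition 1.1 } Lei \cite{lei} proved that, for data as in Theorem 2.1, the MHD system with $\nu>0$ and $\mu=0$ has a global solution $(\bar u,\bar B)$ of the same structure, with
$$(\bar u,\bar B)\in L^\infty(0,T;H^2),\qquad\nabla\bar u\in L^2(0,T;H^2)\qquad\text{for every }T .$$
Here $\bar B=r\bar\Pi e_\theta$, and $\bar\Pi$ is transported by $\bar u$. So all its $L^p$ norms are conserved.

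Let $v=u-\bar u$, $b=B-\bar B$ and $e=\|v\|_{L^2}^2+\|b\|_{L^2}^2$. The usual weak--strong computation gives, in time-integrated form,
\begin{align*}
\tfrac12e'+\nu\|\nabla v\|_{L^2}^2+\mu\|\nabla b\|_{L^2}^2\le{}&\|\nabla\bar u\|_{L^\infty}\,e+2\|\nabla\bar B\|_{L^3}\|v\|_{L^6}\|b\|_{L^2}\\
&+\mu\|\Delta\bar B\|_{L^2}\|b\|_{L^2}.
\end{align*}
By Gronwall's lemma, $e(t)+\mu\int_0^t\|\nabla b\|_{L^2}^2ds\le C(t)\mu^2$. Thus $\D(t)=O(\mu)$ and $B(t)\to\bar B(t)$ in $L^2$. The bounds on $Y$ and $\Phi$ follow from Fatou's lemma.

Suppose that (\ref{th4}) held uniformly in $\mu$. Then $\|\bar B\|_{L^2}^2\le C(1+t)^{-3/2}$, and the force $-r\bar\Pi^2e_r$ is $O((1+t)^{-3/4})$ in $L^1\cap L^2$. By Lemma 2.5, $\int_0^t\|\bar u\|_{L^\infty}ds\le C(1+t)^{1/4}$. Hence $\bar\Pi(t)$ is supported in $|z|\le C(1+t)^{1/4}$. Splitting at $r=t^{-1/2}$, we find for $t\ge1$
$$Y_0=\|\bar\Pi(t)\|_{L^2}^2\le Ct^{-\frac34}+t\|\bar B(t)\|_{L^2}^2\le Ct^{-\frac12}.$$
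Letting $t\to\infty$ contradicts $B_0\neq0$. $\square$

\begin{thebibliography}{99}
\bibitem{adfl} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, {\em Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system}, Kinet. Relat. Models 4 (2011), 901--918.
\bibitem{as} R. Agapito and M. Schonbek, {\em Non-uniform decay of MHD equations with and without magnetic diffusion}, Comm. Partial Differential Equations 32 (2007), 1791--1812.
\bibitem{birn} J. Birn et al., {\em Geospace Environmental Modeling (GEM) magnetic reconnection challenge}, J. Geophys. Res. 106 (2001), 3715--3719.
\bibitem{bd} E. Bru\`e and C. De Lellis, {\em Anomalous dissipation for the forced 3D Navier--Stokes equations}, Comm. Math. Phys. 400 (2023), 1507--1533.
\bibitem{cdl} D. Chae, P. Degond and J.-G. Liu, {\em Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.
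\bibitem{cs} D. Chae and M. Schonbek, {\em On the temporal decay for the Hall-magnetohydrodynamic equations}, J. Differential Equations 255 (2013), 3971--3982.
\bibitem{cw} D. Chae and S. Weng, {\em Singularity formation for the incompressible Hall-MHD equations without resistivity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1009--1022.
\bibitem{cj} K. Choi and I.-J. Jeong, {\em On vortex stretching for anti-parallel axisymmetric flows}, arXiv:2110.09079.
\bibitem{chb} M. Christensson, M. Hindmarsh and A. Brandenburg, {\em Inverse cascade in decaying three-dimensional magnetohydrodynamic turbulence}, Phys. Rev. E 64 (2001), 056405.
\bibitem{ds} E. Dumas and F. Sueur, {\em On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall-magneto-hydrodynamic equations}, Comm. Math. Phys. 330 (2014), 1179--1225.
\bibitem{fhn} J. Fan, S. Huang and G. Nakamura, {\em Well-posedness for the axisymmetric incompressible viscous Hall-magnetohydrodynamic equations}, Appl. Math. Lett. 26 (2013), 963--967.
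\bibitem{fgt} C. Foias, C. Guillop\'e and R. Temam, {\em New a priori estimates for Navier--Stokes equations in dimension 3}, Comm. Partial Differential Equations 6 (1981), 329--359.
\bibitem{jy} I.-J. Jeong and T. Yoneda, {\em Vortex stretching and enhanced dissipation for the incompressible 3D Navier--Stokes equations}, Math. Ann. 380 (2021), 2041--2072.
\bibitem{js} J. Jung and J. Shin, {\em Eventual regularity and asymptotic behavior of Leray--Hopf weak solutions for the Hall-MHD system}, arXiv:2606.03542.
\bibitem{kmc} A. S. Kingsep, Yu. V. Mokhov and K. V. Chukbar, {\em Nonlinear skin effect in plasmas}, Sov. J. Plasma Phys. 10 (1984), 495--499.
\bibitem{lei} Z. Lei, {\em On axially symmetric incompressible magnetohydrodynamics in three dimensions}, J. Differential Equations 259 (2015), 3202--3215.
\bibitem{lpt} P.-L. Lions, B. Perthame and E. Tadmor, {\em A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. 7 (1994), 169--191.
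\bibitem{mh} H. Miura and D. Hori, {\em Hall effects on local structures in decaying MHD turbulence}, J. Plasma Fusion Res. Ser. 8 (2009), 73--77.
\bibitem{nash} J. Nash, {\em Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\bibitem{sch} M. Schonbek, {\em $L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. 88 (1985), 209--222.
\bibitem{vco} S. I. Vainshtein, S. M. Chitre and A. V. Olinto, {\em Rapid dissipation of magnetic fields due to the Hall current}, Phys. Rev. E 61 (2000), 4422--4430.
\end{thebibliography}

\end{document}
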